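\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,text={140mm,215mm},centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Bl}{B\ell}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Whitney towers, twisted cycles and the Blanchfield form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Cha, Orr and Powell that a Whitney tower in the 4-ball computes the Blanchfield form of its boundary knot up to Witt equivalence, and the Alexander polynomial up to norms and units. We also show that the discs of the tower can always be rechosen so that both computations are exact.
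\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of Cha, Orr and Powell~\cite{COP}, which reads off the abelian invariants of a knot from the intersections among Whitney and accessory discs in the 4-ball.

The idea is to invert $1-t$. Each disc can then be closed up into a cycle by a formula with three terms, and the intersection numbers of these cycles follow from a single local calculation at a double point.

\subsection{Presentation towers and abelian invariants}

Write $R=\Z[t,t^{-1}]$ and $Q=\Q(t)$, with involution $\ol t=t^{-1}$, and put $z=(1-t)(1-t^{-1})$. Let $D_0\looparrowright D^4$ be a generically immersed disc bounded by an oriented knot $K$. Let $d$ be the number of its double points, and let $\eps(p)$ be the sign of a double point~$p$. Denote the exteriors of $D_0$ and $K$ by $W$ and~$X_K$.

\begin{definition}\label{def:tower}
  Suppose that $\pi_1(W)\cong\Z$, generated by the positive meridian~$t$. Group some, all or none of the double points into pairs of opposite sign. A \emph{presentation tower} for $K$ consists of $D_0$ and the following immersed discs $e_1,\dots,e_d$ in~$W$:
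  \begin{itemize}
  \item[(i)] for each pair, a Whitney disc, and an accessory disc at one of the two points;
  \item[(ii)] for each unpaired double point, an accessory disc.
  \end{itemize}
  As usual, the Whitney and accessory arcs on $D_0$ are embedded and disjoint, except at the double points. The discs may be twisted and may intersect each other.
\end{definition}

Here an accessory disc at $p$ is bounded by a push-off of an arc in $D_0$ that runs from $p$ in one sheet to $p$ in the other. Let $\Lambda=(\lambda_{ij})$ be the matrix of $R$-valued intersection numbers of the~$e_i$, where $\lambda_{ii}$ is computed with a push-off extending the Whitney or accessory framing. Let $E=(\eps_{ij})$ be block diagonal, with a block
\[
  \begin{bmatrix}0&1\\1&\eps(p)\end{bmatrix}
  \quad\text{for each pair,}\qquad
  \begin{bmatrix}\eps(p)\end{bmatrix}
  \quad\text{for each unpaired point.}
\]
In both cases $p$ is the point carrying the accessory disc, and in a pair the Whitney disc is listed first. Set
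\[
  \Omega=z\Lambda+E.
\]
Since $\Lambda$ depends on orientations and basings while $E$ does not, the choices for a Whitney disc have to be matched with those for its accessory disc. This is tacit in \cite[Section~4.6]{COP}, and we spell it out in Section~\ref{sec:corners}.

As in \cite[Definition~10.1]{COP}, a hermitian $d\times d$ matrix $A$ over $R$ with $\det A\ne0$ \emph{presents} the linking form $(u,v)\mapsto-\ol u^TA^{-1}v\in Q/R$ on $R^d/AR^d$. Linking forms $\beta$ and $\beta'$ are \emph{Witt equivalent} if $\beta\oplus-\beta'$ has a submodule $L$ with $L=L^\perp$.

\begin{theorem}[Cha, Orr, Powell]\label{thm:main}
  For every presentation tower for $K$, the matrix $\Omega$ presents a linking form that is Witt equivalent to the Blanchfield form $\Bl_K$. Moreover
  \[
    \det\Omega=\pm t^k f(t)f(t^{-1})\Delta_K(t)
  \]
  for some $k\in\Z$ and some $f\in R$ with $f(1)=\pm1$.
\end{theorem}

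When all double points are paired this is \cite[Theorem~1.2]{COP}, and when none are it is \cite[Theorem~1.3]{COP}. The mixed case is stated there between the two.

\subsection{Exact presentations and the Arf invariant}

Our proof also shows how to remove the indeterminacy. Call $D_0$ a \emph{crossing change disc} if it is the trace, moving inwards from $S^3$, of simultaneous crossing changes that unknot~$K$, capped off by a standard disc. Let $B\subset D^4$ be the closed concentric ball whose boundary contains the double points. The radius has only one local minimum on such a disc, so $\pi_1(W)\cong\Z$.

\begin{theorem}\label{thm:exact}
  The matrix $\Omega$ presents $\Bl_K$ itself, and $\det\Omega=\pm t^k\Delta_K$,
  \begin{enumerate}
  \item if $D_0$ is a crossing change disc and the $e_i$ are accessory discs lying in~$B$;
  \item for any presentation tower, after tubing the $e_i$ into suitable immersed spheres in~$W$.
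  \end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem~1.4]{COP}, for the accessory discs used in its proof. Some restriction on the discs is necessary; see Remark~\ref{rem:necessary}. Part (2) appears to be new. We also recover the formula of \cite[Theorem~1.9]{COP} for presentation towers, the case to which \cite[Section~2]{COP} reduces it.

\begin{corollary}[Cha, Orr, Powell]\label{cor:arf}
  If all double points of a presentation tower are paired, and $n$ of the Whitney discs have odd twisting, then $\Delta_K(-1)\equiv\pm(1+4n)\pmod 8$.
\end{corollary}

\subsection{Earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one. It surgers Clifford tori into immersed spheres, by a construction that its authors learnt from Teichner (see also \cite[Section~3.1]{FQ}). It frames these spheres by boundary twisting, and counts their intersections case by case. It then computes $H_1(\partial W;R)$ from a surgery diagram and splits off the part that does not come from~$K$. Schneiderman and Teichner~\cite{ST} compute the intersection form of the same spheres from a Kirby diagram, for a 2-sphere in standard position with its standard discs. Conway and Miller~\cite{CM} use the intersection form of $W$ and the Blanchfield form of $\partial W$ to classify immersed surfaces.

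Our cycles are made of the same pieces as those spheres. But we never represent them by surfaces, and we intersect each cycle with a disc rather than with another cycle. Hence there are no surgeries to frame. Inverting $1-t$ also kills the extra homology of $\partial W$, so this need not be computed.

Two ideas are borrowed. Formula~\eqref{eq:cycle} is the \emph{regularisation} of a chamber from the theory of hypergeometric integrals. Pairing a regularised chamber with an unregularised one is the method of Kita and Yoshida~\cite{KY}; see \cite{Mat} for an introduction. Inverting $1-t$ is standard in link theory, and Borodzik, Friedl and Powell~\cite{BFP} apply it to exteriors of immersed concordances. The algebra in Sections~\ref{sec:homology} and~\ref{sec:proof} is classical, and the freeness argument is essentially that of \cite[Lemma~4.1]{COP}. We include the proofs. Beyond basic algebraic topology and knot theory, we quote only that $R$ has global dimension two and that finitely generated projective $R$-modules are free~\cite{Swan}.

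\subsection*{Organisation of the paper}

Section~\ref{sec:cycles} constructs the cycles and computes their intersections. Section~\ref{sec:homology} relates the intersection form of $W$ to $\Bl_K$, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:exact} and~\ref{sec:arf} prove Theorem~\ref{thm:exact} and Corollary~\ref{cor:arf}.

\section{Cycles from Whitney and accessory discs}\label{sec:cycles}

Put $S=R[(1-t)^{-1}]$ and $H=H_2(W;S)$. All chains are taken in the universal cover $\widetilde W$, and a basing of a disc is a choice of lift. For transverse chains of complementary dimensions, let
\[
  a\cdot b=\sum_k\#(t^ka\cap b)\,t^k,
\]
where $\#$ counts points with sign. This is conjugate linear in $a$ and linear in~$b$. It induces the intersection pairing $\la\,,\ra\colon H_2(W,\partial W;S)\times H\to S$, and so a hermitian form on~$H$. When part of the absolute cycle lies in $\partial W$, we count intersections after attaching an external collar to $W$ and prolonging the relative cycle straight across it.

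\begin{theorem}\label{thm:cycles}
  There are classes $x_1,\dots,x_d\in H$ with $\la x_i,x_j\ra=\lambda_{ij}+\eps_{ij}/z$.
\end{theorem}

\subsection{Sides, corners and framings}\label{sec:corners}

Let $P$ be the domain of $D_0$ with small open discs removed around the $2d$ preimages of double points. Then $\partial W=X_K\cup Y$, where $Y$ is the normal circle bundle $P\times S^1$ with $2d$ of its boundary tori glued in pairs. These become the $d$ Clifford tori.

Let $e$ be one of the discs~$e_j$. Its boundary consists of one or two oriented \emph{sides}, each a lift to $P\times S^1$ of an arc in~$P$. The sides begin and end at \emph{corners} on the Clifford tori.

Consider a corner at a double point $p$ of sign~$\eps$. Choose coordinates $(x,y)\in\C^2$ in which the oriented sheets are the two axes, $\partial e$ arrives along the $y$-axis and leaves along the $x$-axis, and $W=\{|x|,|y|\ge1\}$. The orientation of $D^4$ is $\eps$ times the complex one, so a positive meridian of either sheet turns through the angle~$2\pi\eps$. Consider the quadrants
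\[
  q(\theta,\phi)=\{(re^{i\theta},se^{i\phi})\mid r,s\ge1\},
\]
oriented by $(r,s)$ and lifted to $\widetilde W$ continuously in $(\theta,\phi)\in\mathbb R^2$. Thus
\begin{equation}\label{eq:deck}
  t\,q(\theta,\phi)=q(\theta+2\pi\eps,\phi)=q(\theta,\phi+2\pi\eps).
\end{equation}
After a small isotopy every disc is a quadrant near each of its corners, and we may take $e=q(0,0)$ near this one. Say that a second disc is \emph{aligned with $e$ at $p$} if near its corner it equals $q(\theta,-\phi)$ with $0<\theta,\phi<2\pi$. Aligned discs arise in two ways.

\subsubsection*{Matching the discs of a pair}
Suppose that $e$ is the accessory disc of a pair, with Whitney disc~$w$. Their arcs in $P$ are disjoint, so their corners at $p$ differ in both coordinates. Hence exactly one multiple $\pm t^kw$ is aligned with~$e$. We orient and base $w$ so that $\eps(p)w$ is aligned with~$e$.

\subsubsection*{Push-offs}
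Let $e'$ be a push-off of $e$ that moves each arc of $e$ to its left in~$P$. Near a corner we take it to be $q(\delta,-\delta)$ with $\delta>0$ small. So $e'$ is aligned with $e$ at every corner.

This push-off realises the Whitney or accessory framing. Indeed, along a side the normal plane of $e$ is spanned by the left normal $\ell$ of the arc in $D_0$ and the meridional direction~$m$. Up to homotopy, $\partial e'$ is given by the vector field $v$ that equals $\ell$ along the sides and makes a quarter turn at each corner. The accessory framing \cite[Definition~4.5]{COP} has the same description with $m$ in place of $\ell$, so it is $v$ rotated through a right angle. The Whitney framing \cite[Definition~4.4]{COP} is $\ell$ on one side and $\pm m$ on the other, so it is nowhere opposite to~$v$. Both are therefore homotopic to $v$, and $\lambda_{jj}=e'\cdot e$.

\subsection{Construction of the cycles}

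For a side $\gamma$ of $e$, let $N_\gamma=\gamma\times\mu$ be the tube swept out as $\gamma$ travels once round the positive meridian~$\mu$. At a corner $p$, let $\mu_p^{\rm in}$ and $\mu_p^{\rm out}$ be the meridians at the end of the incoming side and at the start of the outgoing side. Let $T_p=\mu_p^{\rm in}\times\mu_p^{\rm out}$ be the Clifford torus. In $\widetilde W$ a meridian is a path from a point to its translate by $t$, so $N_\gamma$ and $T_p$ are squares, and
\[
  \partial e=\sum_\gamma\gamma,\qquad
  \sum_\gamma\partial N_\gamma=\sum_p(\mu_p^{\rm in}-\mu_p^{\rm out})-(t-1)\sum_\gamma\gamma,\qquad
  \partial T_p=(t-1)(\mu_p^{\rm out}-\mu_p^{\rm in}).
\]
The sums run over the sides and corners of~$e$. Therefore
\begin{equation}\label{eq:cycle}
  \widehat e=e+\frac1{t-1}\sum_\gamma N_\gamma+\frac1{(t-1)^2}\sum_pT_p
\end{equation}
is a cycle. Define $x_j=[\widehat e_j]\in H$. The last two terms lie in $\partial W$, so the image of $x_j$ in $H_2(W,\partial W;S)$ is represented by $e_j$, and also by~$e_j'$.

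\subsection{Intersections of the cycles}

\begin{lemma}\label{lem:corner}
  If a disc $g$ is aligned with $e$ at $p$, then $(g\cdot T_p)/(t-1)^2=\eps(p)/z$.
\end{lemma}

\begin{proof}
  Write $\eps=\eps(p)$. In $W$ the quadrant $g=q(\theta,-\phi)$ meets the Clifford torus in one point. The frame $(\partial_r,\partial_s,\eps\partial_\theta,\eps\partial_\phi)$ there is opposite to the complex orientation, so the sign is~$-\eps$. The square $T_p$ consists of the corners of the quadrants whose two angles lie between $0$ and~$2\pi\eps$. By~\eqref{eq:deck}, $tg$ is $q(\theta,2\pi-\phi)$ if $\eps=1$ and $q(\theta-2\pi,-\phi)$ if $\eps=-1$. In both cases it is the translate of $g$ that meets~$T_p$. So $g\cdot T_p=-\eps t$, and the lemma follows from $(t-1)^2=-tz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
  Let $g=e_i$ if $i\ne j$, and $g=e_j'$ if $i=j$, so that $\la x_i,x_j\ra=g\cdot\widehat e_j$. The first term of \eqref{eq:cycle} contributes~$\lambda_{ij}$. The tubes contribute nothing, because the arcs of $g$ and $e_j$ in $P$ are disjoint. A torus $T_p$ contributes only if both discs have a corner at $p$, and then Lemma~\ref{lem:corner} applies.

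  For $i=j$ the tori give $\sum_p\eps(p)/z$. This is $\eps(p)/z$ for an accessory disc and $0$ for a Whitney disc. For the Whitney disc $e_i$ and accessory disc $e_j$ of a pair they give $\eps(p)^2/z=1/z$, and the transposed entry follows by hermitian symmetry. No other discs share a double point.
\end{proof}

\section{The homology of $W$ and the Blanchfield form}\label{sec:homology}

The Alexander module $M=H_1(X_K;R)$ has order $\Delta_K$ and is annihilated by it, and $\Delta_K(1)=\pm1$. For 1-cycles $a$ and $b$ in general position, the Blanchfield form is
\[
  \Bl_K(a,b)=(a\cdot c)/\Delta_K\in Q/R,\qquad\text{where }\partial c=\Delta_K\,b.
\]

Nothing is lost by passing from $R$ to~$S$. Indeed, suppose that an $R$-module $V$ is annihilated by some $h\in R$ with $h(1)=\pm1$. Then $1-t$ is invertible modulo~$h$. So $V=V\otimes_RS$, and a linking form on $V$ takes values in $h^{-1}R/R=h^{-1}S/S$. This applies to~$M$. It also applies to $R^d/\Omega R^d$, since
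\begin{equation}\label{eq:augment}
  \det\Omega(1)=\det E=\pm1.
\end{equation}

For a free $S$-submodule $F\subset H\otimes_SQ$ of full rank, write $F^\#=\{u\in H\otimes_SQ\mid\la u,F\ra\subset S\}$.

\begin{lemma}\label{lem:homology}
  The $S$-module $H$ is free of rank $d$, and the determinant of its intersection form is $\Delta_K$ times a unit of~$S$. The form $-\la\,,\ra$ on $H^\#/H$, with values in $Q/S$, is isometric to~$\Bl_K$.
\end{lemma}

\begin{proof}
  The cover $\widetilde W$ is simply connected and has connected boundary. So $H_i(W,\partial W;R)$ and $H_i(W;S)$ vanish for $i\le1$. For a free chain complex with no homology below degree two, $H^0=H^1=0$ and $H^2$ is the dual of~$H_2$. Poincar\'e duality therefore shows that $H_i(W;S)=0$ for $i\ge3$. It also shows that the intersection pairing identifies $H_2(W;R)$ with the conjugate dual of $H_2(W,\partial W;R)$, and $H_2(W,\partial W;S)$ with the conjugate dual of~$H$.

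  The dual of a finitely presented module is the kernel of a map between finitely generated free modules. Since $R$ has global dimension two, $H_2(W;R)$ is projective, and hence free. So $H$ is free, of rank
  \[
    \chi(W)=\chi(D^4)-\chi(D_0)+\chi(Y)=1-(1-d)+0=d.
  \]

  A product $Z\times S^1$ whose circle factor is a meridian has no homology over $S$, since its chain complex is the mapping cone of the isomorphism $t-1$. This applies to $P\times S^1$ and to its boundary tori, so $H_1(\partial W;S)=H_1(X_K;S)=M$ by Mayer--Vietoris. The exact sequence
  \[
    H\longrightarrow H_2(W,\partial W;S)\xrightarrow{\ \partial\ }M\longrightarrow0
  \]
  now shows that a matrix for the form on $H$ is a presentation matrix for $M$ over~$S$. Its determinant is thus $\Delta_K$ up to a unit. In particular the form is nondegenerate, so $H_2(W,\partial W;S)=H^\#$, and $\partial$ induces $H^\#/H\cong M$.

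  Finally, take $a,b,c$ as above, and let $u,v$ be transverse 2-chains in $\widetilde W$ with $\partial u=a$ and $\partial v=b$. As an element of $H\otimes_SQ$, the class $[v]$ is represented by the cycle $v-c/\Delta_K$. With boundaries oriented outward normal first, $u\cdot c=a\cdot c$. Hence
  \[
    \la[u],[v]\ra=u\cdot v-(a\cdot c)/\Delta_K\equiv-\Bl_K(a,b)\pmod S.\qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:cycles}, the classes $y_i=(1-t)x_i$ satisfy
  \[
    \la y_i,y_j\ra=z\la x_i,x_j\ra=\Omega_{ij}.
  \]
  By \eqref{eq:augment} they are independent, so they span a free submodule $F\subset H$ of full rank. We have $F\subset H\subset H^\#\subset F^\#$. In the basis $(y_i)$ we have $F^\#=\Omega^{-1}S^d$, so $\Omega$ presents the form $-\la\,,\ra$ on $F^\#/F$.

  By Lemma~\ref{lem:homology}, the sum of this form and $-\Bl_K$ is the form
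  \[
    \big((u,v),(u',v')\big)\longmapsto\la v,v'\ra-\la u,u'\ra
    \qquad\text{on }F^\#/F\oplus H^\#/H.
  \]
  Let $L$ be the diagonal image of~$H^\#$. A pair $(u,v)$ is orthogonal to $L$ exactly when $u-v\in H^{\#\#}=H$, that is, exactly when it lies in~$L$. So $L=L^\perp$, which proves the Witt equivalence.

  The matrix expressing the $y_i$ in a basis of $H$ has determinant $(1-t)^af$, for some $a\in\Z$ and $f\in R$ with $f(1)\ne0$. The units of $S$ are the elements $\pm t^k(1-t)^m$. So Lemma~\ref{lem:homology} gives
  \[
    \det\Omega=\pm t^k(1-t)^mf\,\ol f\,\Delta_K
  \]
  for some $k,m\in\Z$. Now \eqref{eq:augment} forces $m=0$ and $f(1)=\pm1$.
\end{proof}

\section{Exact presentations}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  It suffices to show that the $x_i$ form a basis of $H$, for then $F=H$ and $f$ is a unit of $R$ in Section~\ref{sec:proof}.

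  (1) At the $i$th crossing, join the two strands by a short vertical arc. As we move inwards this arc shrinks to the double point $p_i$, sweeping out a triangle with one edge in $S^3$ and two edges on~$D_0$. The part of the triangle in $W$ is a relative cycle $\tau_i$, and it meets the Clifford tori in a single corner, at~$p_i$. Apart from its vertex $p_i$, the triangle lies outside~$B$. So it misses the discs $e_j$ and their arcs, and hence their tubes. By \eqref{eq:cycle}, the matrix $(\la\tau_i,x_j\ra)$ is diagonal with entries $\pm t^{k_i}/(t-1)^2$, and so it is invertible over~$S$. The square matrix expressing the $x_j$ in a basis of $H$ is a factor of this matrix, and is therefore invertible too.

  (2) The cycle $z\widehat e_j$ has coefficients in $R$, so $zx_j$ lies in the free module $H_2(W;R)=\pi_2(W)$. Let $G$ be the matrix expressing the $zx_j$ in an $R$-basis. Since $\la e_i,zx_j\ra=\Omega_{ij}$, the determinant of $G$ divides $\det\Omega$ in~$R$. So $G(1)\in GL_d(\Z)$, and after a change of basis $G(1)=I$. Then $G\equiv I+(t-1)C$ modulo $z$, for an integer matrix $C=(c_{ij})$.

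  Let $G'\in GL_d(R)$ be the product of $\operatorname{diag}(t^{c_{11}},\dots,t^{c_{dd}})$ and the elementary matrices with $(i,j)$-entry $(t-1)c_{ij}$, for $i\ne j$. Then $G'\equiv G$ modulo~$z$. Thus $\pi_2(W)$ has a basis of the form $zx_j+zh_j$ with $h_j\in\pi_2(W)$. Tubing $e_j$ into an immersed sphere representing $h_j$ replaces $x_j$ by $x_j+h_j$, and these classes form a basis of~$H$.
\end{proof}

\begin{remark}\label{rem:necessary}
  Part (1) fails for arbitrary accessory discs. If $d=1$, tubing $e_1$ into a sphere representing $zx_1$ replaces $x_1$ by $(1+z)x_1$. This multiplies $\Omega$ by the non-unit $(1+z)^2$.
\end{remark}

\begin{remark}\label{rem:crossing}
  One can allow the arcs of different discs to cross in $P$, keeping the boundaries of the discs disjoint in~$Y$. In part (1) this is unavoidable when two of the changed crossings are interlaced along~$K$. Then $\partial e_i$ pierces the tubes of $e_j$ once for each crossing of their arcs. By \eqref{eq:cycle}, we must add
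  \[
    (t^{-1}-1)\sum_{\gamma\subset\partial e_j}e_i\cdot N_\gamma
  \]
  to $\Omega_{ij}$ for $i\ne j$. The corrected matrix is again $(\la y_i,y_j\ra)$, and it still equals $E$ at $t=1$. So Theorems~\ref{thm:main} and~\ref{thm:exact} hold for it, with the same proofs.
\end{remark}

\section{The Arf invariant}\label{sec:arf}

\begin{proof}[Proof of Corollary~\ref{cor:arf}]
  Put $t=-1$, so that $z=4$. In Theorem~\ref{thm:main} the integer $f(-1)$ is odd, so its square is $1$ modulo~$8$. Hence
  \[
    \pm\Delta_K(-1)\equiv\det\big(I+4E^{-1}\Lambda(-1)\big)\equiv1+4\tr\big(E^{-1}\Lambda(-1)\big)\pmod8.
  \]
  Both $E^{-1}$ and $\Lambda(-1)$ are symmetric, so only their diagonal entries affect the parity of the trace. The diagonal entry of $E^{-1}$ is $\pm1$ for a Whitney disc and $0$ for an accessory disc. Each self-intersection of $e_i$ contributes $\pm(t^k+t^{-k})$ to $\lambda_{ii}$, so $\lambda_{ii}(-1)$ has the parity of the twisting of~$e_i$. The trace therefore has the parity of~$n$.
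\end{proof}

\end{document}
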